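\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}{\longrightarrow}
\newcommand{\rul}[3]{\dfrac{#3}{#2}\;{\scriptstyle #1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\ev}{\s{ev}}
\newcommand{\app}{\s{app}}
\newcommand{\val}{\s{val}}
\newcommand{\obs}{\s{obs}}
\newcommand{\res}{\s{res}}
\newcommand{\dec}{\s{dec}}
\newcommand{\unit}{\langle\rangle}
\newcommand{\lett}[3]{\s{let}\ #1 = #2\ \s{in}\ #3}
\newcommand{\case}[3]{\s{case}\ #1\ \s{of}\ [#2,\ #3]}
\newcommand{\ite}[3]{\s{if}\ #1\ \s{then}\ #2\ \s{else}\ #3}
\newcommand{\two}{\mathbf{2}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

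\title{The complexity of intuitionistic proof identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two derivations in propositional intuitionistic logic are the same proof
when their proof terms are $\beta\eta$-equal. Focusing removes many
inessential differences between cut-free derivations, but in the presence
of disjunction it does not remove all of them. The remaining differences
can be detected, but no elementary bound on the cost of doing so seems to
have been known.

We show that identity of cut-free derivations is $\s{coNEXP}$-complete.
The upper bound holds for arbitrary cut-free derivations with all the
connectives, and the lower bound holds for focused derivations of one fixed
sequent. For derivations of size $n$ in which the implication rules are
nested to depth $\delta$, non-identity can be recognized in
nondeterministic time $n^{O(\delta^2)}$. It follows, without any
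complexity-theoretic assumption, that no refinement of focusing and no
notion of proof net provides efficiently computable canonical forms for
this logic. The main step is a compression theorem for countermodels,
which we prove by replacing higher-order hypotheses with low-degree
polynomials over the two-element field.
\end{abstract}

\section{Introduction}

We work with all the connectives of propositional intuitionistic logic,
\[
P, Q \ ::=\ p \mid \bot \mid P_1 \vee P_2 \mid \top \mid P_1 \wedge P_2
  \mid P_1 \supset P_2,
\]
and with Kleene's cut-free sequent calculus $G_3$, which is shown with proof
terms in Figure~\ref{fig:g3}. A sequent usually has many derivations, and we
would like to know when two of them are the same proof. The standard answer
is that their proof terms should be $\beta\eta$-equal. We call such
derivations \emph{identical}.

\begin{figure}[t]
\fbox{$\Gamma \seq t : P$}
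\[
\rul{\mathit{init}}{\Gamma \seq x : p}{x{:}p \in \Gamma}
\qquad
\rul{\bot_L}{\Gamma \seq \s{abort}\,x : Q}{x{:}\bot \in \Gamma}
\qquad
\rul{\top_R}{\Gamma \seq \unit : \top}{}
\]
\[
\rul{\vee_{Ri}}{\Gamma \seq \s{in}_i\,t : P_1 \vee P_2}{\Gamma \seq t : P_i}
\qquad
\rul{\wedge_R}{\Gamma \seq \langle t, u\rangle : P_1 \wedge P_2}
 {\Gamma \seq t : P_1 \quad \Gamma \seq u : P_2}
\]
\[
\rul{\vee_L}{\Gamma \seq \case{x}{y.t}{y.u} : Q}
 {x{:}P_1 \vee P_2 \in \Gamma \quad \Gamma, y{:}P_1 \seq t : Q \quad
  \Gamma, y{:}P_2 \seq u : Q}
\]
\[
\rul{\wedge_{Li}}{\Gamma \seq \lett{y}{\pi_i x}{t} : Q}
 {x{:}P_1 \wedge P_2 \in \Gamma \quad \Gamma, y{:}P_i \seq t : Q}
\qquad
\rul{\supset_R}{\Gamma \seq \lambda y.t : P_1 \supset P_2}
 {\Gamma, y{:}P_1 \seq t : P_2}
\]
\[
\rul{\supset_L}{\Gamma \seq \lett{y}{x\,u}{t} : Q}
 {x{:}P_1 \supset P_2 \in \Gamma \quad \Gamma \seq u : P_1 \quad
  \Gamma, y{:}P_2 \seq t : Q}
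\]
\caption{Cut-free derivations and their proof terms.}
\label{fig:g3}
\end{figure}

Focusing \citep{andreoli} goes a long way towards choosing one derivation
from each class. \citet{simmons} gives a focused calculus for the whole
logic and a structural proof that every derivation can be brought into
focused form. For implication, conjunction and truth, with everything
polarized negatively, the focused derivations are just the long normal
$\lambda$-terms \citep{cervesato}, so identity can be read off the syntax.

Disjunction spoils this. Write $\two$ for $\top \vee \top$, and assume
$f : \two \supset \two$ and $x : \two$. The terms
\[
f\,x \qquad\text{and}\qquad f\,(f\,(f\,x))
\]
lead to different focused derivations. Nevertheless they are
$\beta\eta$-equal, because each of the four functions on a two-element set
agrees with its third iterate \citep{uustalu}. Equations of this kind occur
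at every type and under any number of binders. It took from the work of
\citet{ghani} to that of \citet{scherer} to show that they are decidable
for all the connectives.

Decidability leaves open how far focused derivations are from being
canonical. One could hope that a stricter discipline, or a graphical syntax,
would close the gap cheaply. One could equally fear that the problem is
non-elementary, since the finite models that distinguish proofs contain
function spaces whose sizes are towers of exponentials. We show that
neither is the case.
\begin{quote}
\emph{Deciding whether two cut-free derivations are identical is
$\s{coNEXP}$-complete, and it remains so for focused derivations of one
fixed sequent} (Theorem~\ref{thm:main}).
\end{quote}
Here $\s{NEXP}$ is nondeterministic time $2^{n^{O(1)}}$. The upper bound is
the substantial half. The argument has three parts.

\paragraph{Names and observations}
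A cut-free derivation only takes its hypotheses apart and only builds its
conclusion up. We can therefore give the two sides of a sequent different
semantics. A hypothesis denotes an opaque \emph{name}. A conclusion denotes
an \emph{observation}, in which a function is recorded only at a chosen set
of test names. We call such a structure a \emph{frame}. Frames distinguish
exactly the derivations that are not identical, and the cost of evaluating
a derivation in a frame is governed by the number of test names.

\paragraph{Compression by polynomials}
The obvious way to find a frame with few test names is to start from a
large one and keep what is needed. This runs into a circularity. If a
hypothesis returns different results on two arguments, we must keep a test
name at which the arguments differ. Evaluating them at that name may call
the same hypothesis again, and the new calls must be kept apart from all
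the old ones.

We change the frame instead. We replace each hypothesis by a polynomial of
logarithmic degree in the bits of its argument. The statement that the
derivations differ then becomes a polynomial of low degree in the
\emph{coefficients}, so it is satisfied by a choice of coefficients that
are nearly all zero. Such a choice mentions few test names. A frame with
$m$ test names is compressed to one with polylogarithmically many in $m$,
and this bounds the size of a smallest frame.

\paragraph{Quantifiers as hypotheses}
For the lower bound, we use the fact that a derivation can check the truth
table of a hypothesis before relying on it. This lets a focused derivation
use Boolean quantifiers without defining them, and hence without a cut.
Another hypothesis supplies an exponentially large table of guesses.

\subsection{Outline}

Section~\ref{sec:proofs} fixes the problem and states the result about
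finite sets on which we rely. Section~\ref{sec:frames} introduces frames
and relates them to finite sets (Theorem~\ref{thm:frames}).
Section~\ref{sec:compression} proves compression
(Theorem~\ref{thm:compression}) and derives the existence of small frames
(Theorem~\ref{thm:small}). Section~\ref{sec:deciding} gives the algorithm
and the lower bound, which is independent of the two preceding sections,
and then draws the consequences for canonical forms.
Section~\ref{sec:conclusion} compares these results with earlier work.

\section{Cut-free proofs}
\label{sec:proofs}

\subsection{Size and depth}

We identify a derivation with its proof term and its end sequent. The
\emph{size} $|t|$ is the number of inferences in $t$. The \emph{depth}
$\delta(t)$ counts nested abstractions and arguments:
\[
\delta(\lambda y.t) = 1 + \delta(t),
\qquad
\delta(\lett{y}{x\,u}{t}) = \max(1 + \delta(u),\ \delta(t)).
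\]
For every other constructor, the depth is the maximum of the depths of the
immediate subterms, or $0$ if there are none.

An instance of our problem is a pair of derivations $t_1, t_2$ of one
sequent $\Gamma_0 \seq P_0$. Throughout, $n \geq 2$ bounds both
$|t_1| + |t_2|$ and the number of symbols in that sequent, and
\[
\delta = \max(1, \delta(t_1), \delta(t_2)) \leq n.
\]
We write $\s{Sub}$ for the set of subformulas of the sequent. It has at
most $n$ members, and it contains every proposition in $t_1$ and $t_2$.
Logarithms are to base $2$.

\subsection{Identity and finite sets}

Reading $\lett{y}{e}{t}$ as the substitution of $e$ for $y$ in $t$ turns a
proof term into a term of the simply typed $\lambda$-calculus with finite
products and finite sums. We write $t_1 \equiv t_2$ when the resulting
terms are $\beta\eta$-equal, with the full extensionality laws for every
connective. Equivalently, they are equal in every bicartesian closed
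category.

A \emph{finite model} assigns a finite set $\sem{p}$, possibly empty, to
each atom. The connectives $\bot, \vee, \top, \wedge, \supset$ are
interpreted as the empty set, disjoint union, a singleton $\{\star\}$,
product, and the set of all functions. If $\gamma$ gives values to the
hypotheses, a term $t : P$ has the usual denotation
$\sem{t}\gamma \in \sem{P}$.

\begin{theorem}[Finite completeness; \citealp{scherer}]
\label{thm:scherer}
$t_1 \equiv t_2$ if and only if $\sem{t_1}\gamma = \sem{t_2}\gamma$ in every
finite model and for every $\gamma$.
\end{theorem}

\noindent
This is the only fact about $\beta\eta$-equality that we use. In
particular, we need no bound on the size of the model.

\subsection{Focused derivations}

By a focused derivation we mean a derivation in the polarized calculus of
\citet[Section~2]{simmons} in which only atoms are suspended. His
de-focalization theorem turns it into a derivation in $G_3$ by erasing the
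shifts ${\uparrow}$ and ${\downarrow}$ and the markers of focus. Each
focused rule contributes at most two inferences, and the implication rules
are mapped to implication rules. So the translation takes polynomial time
and preserves depth. Two focused derivations are identical when their
translations are.

An upper bound for $G_3$ therefore applies to focused derivations under
every polarization. We will need the syntax of the focused calculus only
for the lower bound, in Section~\ref{sec:lower}.

\section{Frames}
\label{sec:frames}

\subsection{Names and observations}

A \emph{frame} gives, for each $P \in \s{Sub}$, a finite set $N_P$ of
\emph{names} and a subset $W_P \subseteq N_P$ of \emph{test names}, with
$N_\bot = \emptyset$. These determine the sets $O_P$ of
\emph{observations}:
\begin{align*}
O_p &= N_p, & O_\bot &= \emptyset, & O_\top &= \{\star\}, \\
O_{P \vee Q} &= O_P + O_Q, & O_{P \wedge Q} &= O_P \times O_Q, &
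O_{P \supset Q} &= W_P \to O_Q.
\end{align*}
A frame also gives total functions, for the propositions in $\s{Sub}$ of
the indicated forms,
\[
\s{split} : N_{P \vee Q} \to N_P + N_Q, \qquad
\s{pr}_i : N_{P_1 \wedge P_2} \to N_{P_i}, \qquad
\app : N_{P \supset Q} \times O_P \to N_Q.
\]
No equations are imposed. The \emph{width} of the frame is the least
$m \geq 2$ such that $|W_P| \leq m$ for all $P$. We record one fact for
later use.
\begin{quote}
$(\ast)$\quad Whether $O_P$ is empty depends only on which of the sets
$N_p$ and $W_Q$ are empty, and it can be computed by recursion on $P$.
\end{quote}

An \emph{environment} $\eta$ maps each hypothesis $x{:}P$ to a name in
$N_P$. A term $t : P$ evaluates to an observation $\ev(t, \eta) \in O_P$:
\begin{align*}
\ev(x, \eta) &= \eta(x) \\
\ev(\unit, \eta) &= \star \\
\ev(\s{in}_i\,t, \eta) &= \s{in}_i(\ev(t, \eta)) \\
\ev(\langle t, u\rangle, \eta) &= (\ev(t, \eta), \ev(u, \eta)) \\
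\ev(\lambda y.t, \eta) &= (w \mapsto \ev(t, \eta[y \mapsto w]))
  && \text{for test names $w$} \\
\ev(\case{x}{y.u_1}{y.u_2}, \eta) &= \ev(u_i, \eta[y \mapsto a])
  && \text{if $\s{split}(\eta(x)) = \s{in}_i\,a$} \\
\ev(\lett{y}{\pi_i x}{t}, \eta) &= \ev(t, \eta[y \mapsto \s{pr}_i(\eta(x))]) \\
\ev(\lett{y}{x\,u}{t}, \eta) &= \ev(t, \eta[y \mapsto \app(\eta(x), \ev(u, \eta))]).
\end{align*}
There is no clause for $\s{abort}$, because a context containing $\bot$ has
no environment. There could be no clause for cut, because an observation
cannot in general be used as a name.

A frame \emph{separates} $t_1$ and $t_2$ if
$\ev(t_1, \eta_0) \neq \ev(t_2, \eta_0)$ for some environment $\eta_0$. The
\emph{run} is the computation of these two observations by the equations
above. A \emph{call} is a pair $(f, o)$ at which the run uses $\app$.

\begin{lemma}[Length of a run]
\label{lem:run}
In a frame of width $m$, the run applies the equations for $\ev$ at most
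$n m^\delta$ times. In particular it makes at most $n m^\delta$ calls.
\end{lemma}

\begin{proof}
An abstraction evaluates its body at most $m$ times, and every other
constructor evaluates each immediate subterm at most once. Each of the at
most $n$ subterm occurrences lies under at most $\delta$ abstractions.
\end{proof}

\subsection{Frames and finite sets}

\begin{theorem}[Separation by frames]
\label{thm:frames}
$t_1 \not\equiv t_2$ if and only if some frame separates $t_1$ and $t_2$.
Any separating frame yields a finite model with $\sem{p} = N_p$ in which
the denotations differ.
\end{theorem}

\begin{proof}
A finite model is a frame: take $N_P = W_P = \sem{P}$, with the identity,
the projections and application as the operations. Then $O_P = \sem{P}$,
and evaluation is denotation. The forward direction follows from
Theorem~\ref{thm:scherer}.

Conversely, take a frame and put $\sem{p} = N_p$. By induction on $P$ we
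define two functions
\[
\val_P : N_P \to \sem{P}, \qquad \obs_P : \sem{P} \to O_P.
\]
At an atom both are the identity. At $\bot$ and $\top$ there is only one
choice. At $\vee$ and $\wedge$, the function $\obs$ acts componentwise, and
\[
\val(a) = \s{in}_i(\val(b)) \ \text{ if } \s{split}(a) = \s{in}_i\,b,
\qquad
\val(a) = (\val(\s{pr}_1 a), \val(\s{pr}_2 a)),
\]
respectively. At an implication,
\[
\val(f) = \bigl(v \mapsto \val(\app(f, \obs(v)))\bigr),
\qquad
\obs(g) = \bigl(w \mapsto \obs(g(\val(w)))\bigr).
\]
We show by induction on $t$ that, for every $\eta$,
\begin{equation}
\label{eq:sound}
\obs\bigl(\sem{t}(\val \circ \eta)\bigr) = \ev(t, \eta).
\end{equation}
\begin{description}
\item[Case] $t = \lambda y.t'$. At a test name $w$, the left side is
$\obs(\sem{t'}(\val \circ \eta[y \mapsto w]))$. By the induction hypothesis
this is $\ev(t', \eta[y \mapsto w])$.

\item[Case] $t = (\lett{y}{x\,u}{t'})$. The denotation binds $y$ to
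\[
\val(\eta(x))\bigl(\sem{u}(\val \circ \eta)\bigr)
 = \val\bigl(\app(\eta(x), \obs(\sem{u}(\val \circ \eta)))\bigr)
 = \val\bigl(\app(\eta(x), \ev(u, \eta))\bigr),
\]
where the second step is the induction hypothesis for $u$. Now apply the
induction hypothesis for $t'$.
\end{description}
The rule $\mathit{init}$ occurs only at atoms, where $\obs \circ \val$ is
the identity. The rule $\bot_L$ is vacuous. The remaining right rules
follow from the definition of $\obs$, and the remaining left rules from
the definition of $\val$.

By~\eqref{eq:sound}, different observations come from different
denotations. So a separating frame gives $t_1 \not\equiv t_2$.
\end{proof}

\subsection{Probes}

We will read observations one bit at a time. The \emph{probes} for $P$ are
the following functions $O_P \to \FF$, where $1$ stands for truth.
\begin{itemize}
\item For $p$: the test ``$o = a$'', for each $a \in N_p$.
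\item For $\bot$ and $\top$: none.
\item For $P_1 \vee P_2$: the test ``$o$ has the form $\s{in}_1\,o'$'', and
  the tests ``$o = \s{in}_i\,o'$ and $q(o') = 1$'' for each $i$ and each
  probe $q$ for $P_i$.
\item For $P_1 \wedge P_2$: the function $o \mapsto q(\pi_i o)$, for each
  $i$ and each probe $q$ for $P_i$.
\item For $P_1 \supset P_2$: the function $o \mapsto q(o(w))$, for each
  $w \in W_{P_1}$ and each probe $q$ for $P_2$.
\end{itemize}
We regard a probe as given by its construction, and say that it
\emph{mentions} the test names $w$ used in the last clause. Two facts are
immediate by induction on $P$. Distinct observations differ at some probe,
and a probe mentions at most $n$ test names.

\section{Compression}
\label{sec:compression}

\subsection{Two facts about polynomials}

Every function $\FF^k \to \FF$ is represented by a unique multilinear
polynomial, and its \emph{degree} is the degree of that polynomial. The
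degree of a sum is at most the maximum of the degrees, and the degree of a
product is at most their sum. The next two lemmas are standard; we include
their proofs.

\begin{lemma}[Interpolation]
\label{lem:interpolation}
If $S \subseteq \FF^k$ has at most $2^d$ elements, then every function
$g : S \to \FF$ is the restriction of a polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
By induction on $|S|$, for all $d$. If $|S| \leq 1$, use a constant.
Otherwise some coordinate is not constant on $S$. Let $z$ be that
coordinate or its complement, chosen so that $S_1 = \{a \in S : z(a) = 1\}$
has at most $2^{d-1}$ elements. Both $S_1$ and $S \setminus S_1$ are smaller
than $S$. So there is a $g_0$ of degree at most $d$ that agrees with $g$ on
$S \setminus S_1$, and a $g_1$ of degree at most $d - 1$ that agrees with
$g + g_0$ on $S_1$. Take $g_0 + z g_1$.
\end{proof}

\begin{lemma}[Sparse point]
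\label{lem:sparse}
A nonzero function $\FF^k \to \FF$ of degree at most $\Delta$ takes the
value $1$ at a point with at most $\Delta$ nonzero coordinates.
\end{lemma}

\begin{proof}
Choose a monomial of least degree in its polynomial. Set the variables of
that monomial to $1$ and all others to $0$. Every other monomial vanishes.
\end{proof}

\noindent
Neither bound depends on the dimension $k$, which will be very large.

\subsection{Polynomial frames}
\label{sec:polyframes}

Fix a frame $F$ of width $m$ that separates $t_1$ and $t_2$ in the
environment $\eta_0$, and put
\[
d = \lceil \log(n m^\delta) \rceil \geq 1.
\]
By Lemma~\ref{lem:run}, the run makes at most $2^d$ calls. We now place $F$
in a family of frames that differ only in $\app$.

Call $f \in N_{P \supset Q}$ \emph{live} if $N_Q \neq \emptyset$. If $f$ is
not live then $O_P = \emptyset$, because $\app$ is total, and so $f$ is
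never applied. For each live $f$, choose a function
\[
\dec_f : \FF^d \to N_Q
\]
whose image contains $\app(f, o)$ for every call $(f, o)$. Introduce a
variable $\theta_{f,j,T}$ for each live $f \in N_{P \supset Q}$, each
$j \in \{1, \ldots, d\}$, and each set $T$ of at most $d$ probes for $P$.
There are finitely many of these variables. For an assignment $\theta$ of
values in $\FF$ to them, define
\begin{equation}
\label{eq:app}
\app_\theta(f, o) = \dec_f(b_1, \ldots, b_d),
\qquad\text{where}\quad
b_j = \sum_T \theta_{f,j,T} \prod_{q \in T} q(o).
\end{equation}
Let $F_\theta$ be $F$ with $\app_\theta$ in place of $\app$, and let
$\ev_\theta$ be its evaluation function. Every $F_\theta$ is a frame, with
the same names, observations and probes as $F$.

\begin{lemma}[Representation]
\label{lem:represent}
There is a $\theta^*$ such that
$\ev_{\theta^*}(t_i, \eta_0) = \ev(t_i, \eta_0)$ for $i = 1, 2$.
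\end{lemma}

\begin{proof}
Fix a live $f \in N_{P \supset Q}$. For each call $(f, o)$, choose
$c(o) \in \FF^d$ with $\dec_f(c(o)) = \app(f, o)$. There are at most $2^d$
such observations $o$, and each is determined by its vector of probe
values. By Lemma~\ref{lem:interpolation}, the $j$th bit of $c(o)$ is given
on these vectors by a polynomial of degree at most $d$. Let
$\theta^*_{f,j,T}$ be its coefficients. Then $\app_{\theta^*}$ agrees with
$\app$ on every call, so the runs in $F$ and $F_{\theta^*}$ coincide step
by step.
\end{proof}

\begin{lemma}[Degree]
\label{lem:degree}
Let $t : P$ be a subterm of $t_1$ or $t_2$, let $\eta$ be any environment
for it, and let $q$ be a probe for $P$. Then the function
$\theta \mapsto q(\ev_\theta(t, \eta))$ has degree at most
$|t| \cdot d^{2\delta(t)}$.
\end{lemma}

\begin{proof}
By induction on $t$, for all $\eta$ and $q$. It matters that $\eta$ is
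fixed while $\theta$ varies.

\begin{description}
\item[Case] $t$ does not end in $\supset_L$. Either the function is
constant, or it equals $\theta \mapsto q'(\ev_\theta(t', \eta'))$ for an
immediate subterm $t'$, a probe $q'$ and an environment $\eta'$, none of
which depend on $\theta$. For a right rule, $q$ determines these data. In
particular, for $\supset_R$ the environment is extended by the first test
name that $q$ mentions. For $\vee_L$ and $\wedge_{Li}$ they are determined
by $\eta$, since $\s{split}$ and $\s{pr}_i$ do not depend on $\theta$. The
induction hypothesis gives the bound.

\item[Case] $t = (\lett{y}{x\,u}{t'})$. Put $e = \delta(t) \geq 1$ and
$f = \eta(x)$. The name $f$ is live, since it is applied to an observation.
Let $b_j(\theta)$ be the bits in~\eqref{eq:app} for
$o = \ev_\theta(u, \eta)$. By the induction hypothesis, each probe of this
observation has degree at most $|u|\,d^{2(e-1)}$. Hence
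\[
\deg b_j \leq 1 + |u|\,d^{2e-1}.
\]
Splitting on the values of these bits, we have
\[
q(\ev_\theta(t, \eta)) =
\sum_{c \in \FF^d}\ \Bigl(\prod_{j=1}^d (1 + c_j + b_j(\theta))\Bigr)
\cdot q\bigl(\ev_\theta(t', \eta[y \mapsto \dec_f(c)])\bigr).
\]
In each summand the environment is fixed, so the induction hypothesis
applies to the last factor. The degree is therefore at most
\[
d\,(1 + |u|\,d^{2e-1}) + |t'|\,d^{2e}
\ \leq\ (1 + |u| + |t'|)\,d^{2e}
\ =\ |t|\,d^{2e}. \qedhere
\]
\end{description}
\end{proof}

\subsection{Proof of compression}

\begin{theorem}[Compression]
\label{thm:compression}
If a frame of width $m$ separates $t_1$ and $t_2$, then so does a frame of
width at most $3n^2 d^{2\delta+1}$, where
$d = \lceil \log(n m^\delta) \rceil$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:polyframes}. Choose a probe $q_0$
at which $\ev(t_1, \eta_0)$ and $\ev(t_2, \eta_0)$ differ, and put
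\[
G(\theta) = q_0(\ev_\theta(t_1, \eta_0)) + q_0(\ev_\theta(t_2, \eta_0)).
\]
By Lemma~\ref{lem:represent}, $G(\theta^*) = 1$. By Lemma~\ref{lem:degree},
$G$ has degree at most $\Delta = n d^{2\delta}$. So by
Lemma~\ref{lem:sparse} there is an assignment $\theta^\circ$ with
$G(\theta^\circ) = 1$ and at most $\Delta$ nonzero coordinates.

Call a probe \emph{active} if it is $q_0$ or belongs to a set $T$ for which
some $\theta^\circ_{f,j,T}$ is nonzero. There are at most $\Delta d + 1$
active probes. Let $W'_P$ consist of the members of $W_P$ mentioned by
active probes, together with one arbitrary member of $W_P$ if $W_P$ is
nonempty. Then
\[
|W'_P| \leq n(\Delta d + 1) + 1 \leq 3n^2 d^{2\delta+1}.
\]

Define $F'$ to have the same names, $\s{split}$ and $\s{pr}_i$ as $F$, and
test names $W'_P$. Write $O'_P$ for its observations. Every active probe is
also a probe of $F'$. We can therefore define $\app'$ on live names by
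formula~\eqref{eq:app} with coefficients $\theta^\circ$, omitting the terms
whose coefficient is zero. If $f \in N_{P \supset Q}$ is not live then
$O_P$ is empty, so $O'_P$ is empty by $(\ast)$, and there is nothing to
define. Thus $F'$ is a frame.

Let $\res : O_P \to O'_P$ be restriction. It is the identity at atoms and
constants, it acts componentwise at $\vee$ and $\wedge$, and at
$P \supset Q$ it sends $o$ to the function $w \mapsto \res(o(w))$ on
$W'_P$. Active probes satisfy $q(\res(o)) = q(o)$, and hence
\[
\app'(f, \res(o)) = \app_{\theta^\circ}(f, o).
\]
It follows by induction on $t$ that evaluation in $F'$ satisfies
\[
\ev'(t, \eta) = \res(\ev_{\theta^\circ}(t, \eta))
\qquad\text{for every $\eta$.}
\]
The case of $\supset_L$ uses the preceding equation, the case of
$\supset_R$ uses $W'_P \subseteq W_P$, and the other cases are immediate.
Since $q_0$ is active and $G(\theta^\circ) = 1$, the observations
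$\ev'(t_1, \eta_0)$ and $\ev'(t_2, \eta_0)$ differ at $q_0$.
\end{proof}

\begin{theorem}[Small frames]
\label{thm:small}
If $t_1 \not\equiv t_2$, then they are separated by a frame of width at
most $n^{34\delta}$ with at most $n^{38\delta^2}$ names in all.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:frames} there is a separating frame. Choose one of
least width $m$, and put $\mu = \log m \geq 1$. We have
$d \leq 1 + \log n + \delta\mu \leq 2n\mu \leq n^2\mu$. By
Theorem~\ref{thm:compression} and minimality,
\[
m \leq 3n^2 d^{2\delta+1} \leq n^4 (n^2\mu)^{3\delta}
  \leq n^{10\delta} \mu^{3\delta}.
\]
Taking logarithms,
\begin{equation}
\label{eq:mu}
\mu \leq 10\,\delta \log n + 3\,\delta \log \mu.
\end{equation}
Since $\delta \leq n$ and $\log \mu \leq 2\sqrt{\mu}$, this gives
$\mu \leq 10n^2 + 6n\sqrt{\mu}$, which is false if $\sqrt{\mu} \geq 8n$. So
$\mu < 64n^2 \leq n^8$. Substituting this bound on the right
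of~\eqref{eq:mu} gives $\mu \leq 34\,\delta \log n$, that is,
$m \leq n^{34\delta}$.

It remains to discard unused names. Keep the test names, the values of
$\eta_0$, the results of all calls,and one \emph{default} name from each nonempty $N_P$. These are at most
$4nm^\delta$ names. Close this collection under $\s{split}$ and
$\s{pr}_i$. Each name contributes at most $n$ names to the closure, since
these operations descend through its proposition. The total is at most
$4n^2 m^\delta \leq n^{38\delta^2}$.

The observations over the remaining names form subsets of the original
sets $O_P$. On them, let $\app$ keep its old value if that name was kept,
and return the default name otherwise. This is a frame with the same test
names, and its run from $\eta_0$ is unchanged.
\end{proof}

\section{Deciding identity}
\label{sec:deciding}

\subsection{Upper bound}

Even in a small frame the sets $O_P$ may be too large to enumerate, so we
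cannot write down all of $\app$. We only need its values on the calls. The
polynomials play no further role.

\begin{theorem}[Upper bound]
\label{thm:upper}
The relation $t_1 \not\equiv t_2$ on cut-free derivations can be recognized
in nondeterministic time $n^{O(\delta^2)}$.
\end{theorem}

\begin{proof}
Guess sets $W_P \subseteq N_P$ within the bounds of
Theorem~\ref{thm:small}, with $N_\bot = \emptyset$. Guess the functions
$\s{split}$ and $\s{pr}_i$ and an environment $\eta_0$. Using $(\ast)$,
check for each $P \supset Q \in \s{Sub}$ that
\begin{equation}
\label{eq:total}
N_{P \supset Q} \neq \emptyset \ \text{ and }\ O_P \neq \emptyset
\quad\text{imply}\quad N_Q \neq \emptyset.
\end{equation}
Now carry out the run, keeping a table of calls. When a call $(f, o)$ is
made for the first time, guess its result and record it. When it is made
again, use the recorded result. Accept if the two final observations
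differ.

If the algorithm accepts, then by~\eqref{eq:total} its table extends to a
total function $\app$. This gives a separating frame, so
$t_1 \not\equiv t_2$ by Theorem~\ref{thm:frames}. Conversely, if
$t_1 \not\equiv t_2$, the algorithm can follow the frame of
Theorem~\ref{thm:small}.

By Lemma~\ref{lem:run}, the run has $n^{O(\delta^2)}$ steps. Each
observation it builds is a tree with at most one node for each step, so
observations can be stored and compared within the stated time.
\end{proof}

\noindent
The bound is polynomial in the size once the depth is fixed. It therefore
also gives membership in $\s{NEXP}$ for terms written with shared subterms.
Unfolding a graph with $n$ nodes gives a term of size $2^{O(n)}$ and depth
at most $n$.

\subsection{Lower bound}
\label{sec:lower}

A \emph{dependency quantified Boolean formula} has the form
\[
\Phi \ =\ \forall x_1 \cdots x_k\ \exists y_1(X_1) \cdots \exists y_r(X_r).\
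 C_1 \wedge \cdots \wedge C_\ell,
\]
where the $C_i$ are clauses and each $X_j$ is a list of some of the $x_i$.
It is \emph{true} if there are Boolean functions $g_j$ such that setting
$y_j = g_j(X_j)$ satisfies all the clauses for all values of
$x_1, \ldots, x_k$. Deciding this is $\s{NEXP}$-complete \citep{peterson}.
The restriction to clauses is harmless, since auxiliary variables may be
allowed to depend on every $x_i$.

Let $\B = \top \supset \two$. In any model, both $\sem{\two}$ and
$\sem{\B}$ can be identified with the truth values. We use $\B$ for bound
variables because a focused derivation must split a hypothesis $\two$ at
once, duplicating the rest of the derivation. Our fixed sequent is
\begin{equation}
\label{eq:sequent}
\s{all} : (\B \supset \two) \supset \two,\quad
\s{cons} : \B \supset p \supset p,\quad
\s{emp} : p,\quad
\s{look} : p \supset \two
\ \seq\ \two.
\end{equation}
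We write derivations in a small language, where $x$ ranges over variables
of type $\B$:
\begin{align*}
\text{\emph{Programs} (of type $\two$)} &&
 M &::= \s{tt} \mid \s{ff} \mid \ite{E}{M_1}{M_2} \\
\text{\emph{Questions}} &&
 E &::= x\,\unit \mid \s{all}\,(\lambda x.M) \mid \s{look}\,S \\
\text{\emph{Strings} (of type $p$)} &&
 S &::= \s{emp} \mid \s{cons}\,(\lambda z.M)\,S
\end{align*}
Here $z : \top$ is unused, $\s{tt} = \s{in}_1 \unit$, and
$\s{ff} = \s{in}_2 \unit$. A conditional is an instance of $\supset_L$
followed by $\vee_L$, and a $\s{cons}$ is two instances of $\supset_L$.

\begin{figure}[t]
\begin{align*}
\two^+ &= \top^+ \vee \top^+ &
\s{all} &: \dn(\dn\B^- \supset \up\two^+) \supset \up\two^+ &
\s{emp} &: p^- \\
\B^- &= \top^+ \supset \up\two^+ &
\s{cons} &: \dn\B^- \supset \dn p^- \supset p^- &
\s{look} &: \dn p^- \supset \up\two^+
\end{align*}
\begin{align*}
\overline{\s{tt}} &= \s{ret}\,(\s{inl}\,\unit^+) &
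\overline{\unit} &= \unit^+ \\
\overline{\s{ff}} &= \s{ret}\,(\s{inr}\,\unit^+) &
\overline{\lambda x.M} &= \s{thunk}\,(\lambda x.\{\overline{M}\}) \\
\overline{\s{emp}} &= \s{thunk}\,\langle \s{emp} \circ \text{\textsc{nil}}\rangle &
\overline{\lambda z.M} &= \s{thunk}\,(\lambda \unit.\{\overline{M}\})
\end{align*}
\begin{align*}
\overline{\s{cons}\,V\,S} &=
 \s{thunk}\,\langle \s{cons} \circ
   (\overline{V};\ \overline{S};\ \text{\textsc{nil}})\rangle \\
\overline{\ite{h\,V}{M_1}{M_2}} &=
 h \circ \bigl(\overline{V};\
   \s{pm}\,[\unit.\overline{M_1},\ \unit.\overline{M_2}]\bigr)
\end{align*}
\caption{Programs as focused derivations, in the proof terms of
\citet{simmons}.}
\label{fig:focused}
\end{figure}

Figure~\ref{fig:focused} polarizes the sequent and gives, for each program
$M$, a focused derivation $\overline{M}$ of the succedent $\two^+$ whose
de-focalization is $M$. No subterm is duplicated, so $\overline{M}$ has
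size linear in that of $M$. The polarization has no adjacent shifts, so
focusing is never interrupted artificially.

\begin{theorem}[Lower bound]
\label{thm:lower}
From $\Phi$ one can compute in polynomial time a program $M_\Phi$ for the
sequent~\eqref{eq:sequent} such that $\Phi$ is true if and only if
$M_\Phi \not\equiv \s{ff}$.
\end{theorem}

\begin{proof}
We first associate a question with each Boolean variable. For $x_i$ it is
$E_{x_i} = x_i\,\unit$. For $y_j$ it is $E_{y_j} = \s{look}\,S_j$, where
the string $S_j$ lists $j$ copies of $\lambda z.\s{tt}$, then
$\lambda z.\s{ff}$, and then
$\lambda z.(\ite{x_i\,\unit}{\s{tt}}{\s{ff}})$ for each $x_i$ in $X_j$.

A clause $C$ is evaluated by a program $[C]$. The empty clause gives
$\s{ff}$, and
\[
[v \vee C] = \ite{E_v}{\s{tt}}{[C]},
\qquad
[\neg v \vee C] = \ite{E_v}{[C]}{\s{tt}}.
\]
With $x$ a fresh variable, define the matrix and the quantifier prefix by
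\begin{align*}
K_{\ell+1} &= \s{tt}, &
K_i &= \ite{\s{all}\,(\lambda x.[C_i])}{K_{i+1}}{\s{ff}}, \\
A_{k+1} &= K_1, &
A_i &= \ite{\s{all}\,(\lambda x_i.A_{i+1})}{\s{tt}}{\s{ff}}.
\end{align*}
Finally, we test three entries of the truth table of $\s{all}$:
\begin{align*}
M_\Phi ={}& \s{if}\ \s{all}\,(\lambda x.\s{ff})\ \s{then}\ \s{ff}\ \s{else} \\
& \s{if}\ \s{all}\,(\lambda x.\ite{x\,\unit}{\s{tt}}{\s{ff}})\
  \s{then}\ \s{ff}\ \s{else} \\
& \s{if}\ \s{all}\,(\lambda x.\ite{x\,\unit}{\s{ff}}{\s{tt}})\
  \s{then}\ \s{ff}\ \s{else}\ A_1.
\end{align*}
Each $K_i$, $A_i$ and $[C_i]$ is used once, so $M_\Phi$ has polynomial
size. By Theorem~\ref{thm:scherer}, $M_\Phi \not\equiv \s{ff}$ if and only
if $M_\Phi$ is true in some finite model, for some values of the
hypotheses.

Suppose that it is. Then $\s{all}$ returns false on three of the four
functions $\sem{\B} \to \sem{\two}$, so it can return true only on the
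constantly true function. Since $A_1$ is true, $K_1$ is true for all values
of $x_1, \ldots, x_k$, and hence so is each $[C_i]$. The value of
$\s{look}\,S_j$ depends only on the values of $X_j$. It defines a function
$g_j$, and these functions make $\Phi$ true.

Conversely, suppose that $g_1, \ldots, g_r$ make $\Phi$ true. Let $\sem{p}$
be the set of binary words of length at most $r + 1 + k$. Let $\s{emp}$ be
the empty word, and let $\s{cons}$ prepend a bit, truncating if necessary.
Let $\s{look}$ send $1^j 0\,v$ to $g_j(v)$ when $|v| = |X_j|$, and send all
other words to false. Let $\s{all}$ be universal quantification. Then
$M_\Phi$ is true.
\end{proof}

\begin{theorem}[Complexity of identity]
\label{thm:main}
Identity of cut-free derivations in propositional intuitionistic logic is
$\s{coNEXP}$-complete under polynomial-time many-one reductions. The same
holds for focused derivations, and for focused derivations of the single
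sequent in Figure~\ref{fig:focused}.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:upper}, since $\delta \leq n$ and
de-focalization takes polynomial time. Hardness follows from
Theorem~\ref{thm:lower}, applied to $\overline{M_\Phi}$ and
$\overline{\s{ff}}$.
\end{proof}

\subsection{Corollaries}

We first sharpen Theorem~\ref{thm:scherer} for cut-free derivations.

\begin{corollary}
\label{cor:models}
If $t_1 \not\equiv t_2$, then their denotations differ in a model where
every atom has at most $n^{38\delta^2}$ elements. For each $k$ there are
non-identical focused derivations of size $O(k^2)$ whose denotations agree
in every model where $|\sem{p}| < 2^k$.
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:small} and~\ref{thm:frames}.
For the second, let $\Phi$ say that $y_j \leftrightarrow x_j$ for
$j = 1, \ldots, k$, with every $X_j$ equal to $x_1, \ldots, x_k$. Then
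$M_\Phi$ has size $O(k^2)$ and is not identical to $\s{ff}$. All the
strings $S_j$ end in the same string for $x_1, \ldots, x_k$. If $M_\Phi$ is
true, the value of that string determines each $\s{look}\,S_j$, and so
determines each $x_j$. It therefore takes $2^k$ different values.
\end{proof}

\begin{corollary}
\label{cor:depth}
For every fixed $\delta \geq 3$, identity of cut-free derivations of depth
at most $\delta$ is $\s{coNP}$-complete, and so is identity of focused
derivations of depth at most $\delta$.
\end{corollary}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. For hardness, take a set of clauses
and use the construction of Theorem~\ref{thm:lower} with no quantifiers.
Give each Boolean variable $v$ its own hypothesis $v : \B$, and put
$E_v = v\,\unit$. The resulting program has depth $3$. By the same argument
it is identical to $\s{ff}$ exactly when the clauses are unsatisfiable.
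\end{proof}

Next we return to canonical forms. A \emph{complete invariant} is a
function on derivations that takes equal values on two derivations of a
sequent exactly when they are identical. A normal form with this property
is an example, and so is a canonical proof net written out in a standard
way.

\begin{corollary}
\label{cor:canonical}
There is an $\varepsilon > 0$ for which the following hold, already for
focused derivations of the sequent in Figure~\ref{fig:focused}.
\begin{enumerate}
\item No complete invariant is computable in time $O(2^{n^\varepsilon})$.
\item No sound and complete system of certificates of identity, checkable
  in polynomial time, always has certificates of size
  $O(2^{n^\varepsilon})$.
\end{enumerate}
On the other hand, every cut-free derivation has a canonical representative
that is no longer than itself and is computable in space $2^{n^{O(1)}}$.
\end{corollary}

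\begin{proof}
Let $\s{C} = \bigcap_{\varepsilon > 0} \s{NTIME}(2^{n^\varepsilon})$. This
class is closed under polynomial-time reductions. If for every
$\varepsilon$ one of the two statements fails, then identity is in $\s{C}$,
so $\s{coNEXP} \subseteq \s{C}$ by Theorem~\ref{thm:main}. Taking
complements gives
\[
\s{NEXP} \subseteq \s{coC} \subseteq \s{coNEXP} \subseteq \s{C}
 \subseteq \s{NTIME}(2^n),
\]
contrary to the nondeterministic time hierarchy theorem \citep{seiferas}.

For the last claim, order the written forms of derivations by length and
then lexicographically, and take the first derivation identical to the
given one. Each candidate can be tested in exponential space by
Theorem~\ref{thm:upper}.
\end{proof}

\noindent
The second statement applies in particular to equational proofs. Some
identical focused derivations are connected only by $\beta\eta$-conversions
whose written size is exponential in a power of their own size.

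\section{Conclusion}
\label{sec:conclusion}

We have determined the complexity of identity for cut-free intuitionistic
derivations. Focusing does not lower it: the problem is
$\s{coNEXP}$-complete before and after focalization. The cost is controlled
by the depth to which the implication rules are nested, and the order of
the propositions contributes nothing further. We have not tried to optimize
the constants, and we do not know whether the exponent $\delta^2$ in
Theorem~\ref{thm:upper} can be replaced by $\delta$. The proofs given here
have not been mechanized.

\subsection{Comparison to existing work}

Decision procedures for $\beta\eta$-equality with binary sums were given by
\citet{ghani} and \citet{lindley} using rewriting, and by
\citet{altenkirch} using normalization by evaluation. \citet{balat} gave
extensional normal forms and a way to compute them. \citet{scherer} added a
saturation phase to focusing, building on the maximal multi-focusing of
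\citet{chaudhuri}, and obtained decidability with the empty type. These
procedures accept arbitrary terms. To our knowledge, none of them comes
with an elementary bound for cut-free input.

Our upper bound depends on Scherer's work through
Theorem~\ref{thm:scherer}. That theorem extends a line of completeness
results due to \citet{friedman} for full type structures, \citet{statman82}
for finite ones, and \citet{dougherty} for sums. What we add is a way to
shrink an arbitrary finite countermodel to a certificate of exponential
size. The functions $\val$ and $\obs$ follow the pattern of reflection and
reification in normalization by evaluation \citep{berger}, with names in
the role of neutral terms. Lemmas~\ref{lem:interpolation}
and~\ref{lem:sparse} are familiar from the theory of Reed--Muller codes
\citep{macwilliams}. We know of no earlier use of them to compress a model
of the $\lambda$-calculus.

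The restriction to cut-free derivations cannot be dropped. With cuts,
identity is non-elementary even for implication alone \citep{statman79},
and is in fact complete for $\s{TOWER}$ \citep{nguyen}. That complexity
comes from normalization, and it disappears for normal terms. The encoding
of quantifiers as Boolean functionals in Section~\ref{sec:lower} is in the
tradition of Statman's proof and its simplification by \citet{mairson}.
They define the quantifiers by terms, whereas we assume them and test their
truth tables.

The closest precedents for Theorem~\ref{thm:main} are in linear logic.
\citet{heijltjes} proved that equivalence of cut-free proofs in
multiplicative linear logic with units is $\s{PSPACE}$-complete. They
concluded that this logic has no tractable canonical proof nets unless
$\s{P} = \s{PSPACE}$, and Corollary~\ref{cor:canonical} follows their line
of reasoning. \citet{bagnol} showed that the corresponding problem for the
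multiplicative-additive fragment without units is complete for logarithmic
space. For intuitionistic logic the complexity is high enough that the
conclusion about canonical forms needs no assumption.

\end{document}
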